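# Canonical proofs in free bifibrations of polycategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the polycategories over which every arrow of every free bifibration has exactly one maximally multifocused proof. Clarke, Scherer and Zeilberger found such normal forms over factorization preordered categories. They asked what should replace this hypothesis and this normal form for polycategories, and whether 2-cells in the base allow the hypothesis to be weakened. We introduce a *link condition*, modelled on Gromov's condition for cube complexes, and prove that it is necessary and sufficient. The theorem applies to all symmetric polycategories, and to locally ordered ones with tight factorizations. Under the link condition, equality of proofs is decided with polynomially many operations in the base. For an unordered base the condition has three clauses, only one of which is visible in categories, and dropping any one of them permits a PSPACE-hard word problem. In particular, the word problem for free bifibrations is PSPACE-complete over a certain finite category.

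## Introduction

A polycategory has arrows with several inputs and several outputs, composed along one object at a time. A functor $\mathcal E\to\mathcal B$ of polycategories is a *bifibration* if every arrow of $\mathcal B$ lifts universally at any one of its inputs or outputs, once objects of $\mathcal E$ have been chosen over all the others. Lifting at an output gives a pushforward, and lifting at an input gives a pullback. Each arrow of the base thus acts as a logical connective. Over the terminal polycategory the connectives include tensor, par, their units and negation, and the bifibrations are the $*$-autonomous categories [3]. Other bases give noncommutative and modal logics, and an order on the arrows of the base accounts for non-invertible structural rules [17].

A functor $p:\mathcal D\to\mathcal B$ generates a free bifibration $\mathrm{Bif}(p)$. Its objects are formulas, and its arrows are derivations up to permutation of rules. Our problem is to remove this quotient. We want an inductive definition that selects one derivation from each class, and an efficient test for equivalence.

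For categories, Clarke, Scherer and Zeilberger [6] solved the problem when the base is *factorization preordered* (FP) in the sense of Johnstone [16], meaning that a commutative square has at most one diagonal filler. Their representatives are the *maximally multifocused* derivations. Some hypothesis is needed, since the word problem is undecidable in general, by an argument of Dawson, Paré and Pronk [8].

For polycategories, the results on the terminal base point in opposite directions. Chaudhuri, Miller and Saurin [5] showed that maximal multifocusing is canonical for multiplicative linear logic without units. Heijltjes and Houston [15] showed that with units the word problem is PSPACE-complete. The conclusion of [6] asks for the polycategorical form of FP and of maximal multifocusing. It also suggests that 2-cells in the base might make it possible to relax FP.

We answer the first question with an exact criterion, and confirm the suggestion for locally ordered bases.

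**Main theorem** (Theorems 3.8 and 3.9). *Let $\mathcal B$ be a symmetric polycategory, or more generally an ordered one with tight factorizations. Every arrow of every free bifibration over $\mathcal B$ has a unique maximally multifocused derivation if and only if $\mathcal B$ satisfies the link condition. In that case, equivalence of derivations is decided with polynomially many operations in $\mathcal B$ and $\mathcal D$.*

For an unordered base the link condition has three elementary clauses (Theorem 2.5):

1. A unit cannot move from one branch of a composite to another.
2. A square has at most one filler.
3. A compatible family of fillers at three different legs comes from a common filler.

For categories, the second clause is F⁠P and the other two are vacuous. The third clause is a real restriction even when there is at most one arrow of each type. For example, take objects $0\le1$, with an arrow $x_1,\dots,x_n\to y$ whenever $\min x_j\le y$. There is no arrow $1,1\to0$, although one exists after changing any single one of the three objects.

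The proof studies all the ways in which a given proof can end with several non-invertible rules at once. These form a poset, and we show that it has a greatest element. Non-invertible rules always permute with each other, so any obstruction arises when they pass an invertible rule. An invertible rule acts on the base by attaching one arrow, and the link condition controls exactly this operation.

Each clause also matters for complexity. For each of them there is a base that satisfies the other two and has a PSPACE-hard word problem. For the second clause, the base is a finite category with five objects. Finite bases were known to give a decidable word problem [6, 8]. Our example shows that they admit no polynomial-time canonical form of any kind, unless P = PSPACE.

**Outline of the paper.** Section 1 constructs the free bifibration by a sequent calculus. Section 2 defines the link condition and makes it explicit for unordered bases. Section 3 proves the main theorem. Section 4 gives the lower bounds, Section 5 verifies the link condition in examples, and Section 6 lists what remains open.

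**Remark.** The main theorem is proved from the definitions. The lower bounds use three published hardness results, which are stated where they are needed.

## 1. Sequent calculus

We begin by presenting the free bifibration by cut-free derivations. The method is standard, but we need the presentation for ordered polycategories, so we give the proof.

### 1.1. Ordered polycategories and their bifibrations

We write polycategories one-sidedly. A **signed object** is an object marked as an input or as an output, and $A^\perp$ is $A$ with the opposite mark. A polymap has a finite family $\Gamma$ of signed objects, its **legs**, and $\mathcal B(\Gamma)$ is the set of polymaps with these legs. Legs have names, which we leave implicit.

Polymaps $h$ and $k$ can be composed along a leg $A$ of $h$ and a leg $A^\perp$ of $k$. The composite $h\cdot k=k\cdot h$ has all the remaining legs. In a symmetric polycategory there are identities $1_A\in\mathcal B(A,A^\perp)$, and every finite tree of polymaps has a well-defined composite, compatibly with renaming. Categories and symmetric multicategories are special cases.

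We call $\mathcal B$ **ordered** if each $\mathcal B(\Gamma)$ is a poset and composition and renaming are monotone. It is **unordered** if the order is equality.

A **polycategory over $\mathcal B$** is a polycategory $\mathcal E$ with a functor to $\mathcal B$, together with a **restriction** $\alpha|_h$ over $h$ for every $\alpha$ over $h'$ and every $h\le h'$. Restriction preserves legs, is functorial, commutes with renaming, and satisfies
$$\alpha|_h\cdot\beta|_k=(\alpha\cdot\beta)|_{h\cdot k}.$$
Functors over $\mathcal B$ must preserve restrictions. We write $\mathcal E_h(\Gamma)$ for the set of polymaps over $h$. Over an unordered base, restrictions carry no information.

A **connective** is a polymap $f\in\mathcal B(A,A_1^\perp,\dots,A_n^\perp)$ with a distinguished leg $A$. Its **arity** is $n$, and it is a **unit** if $n=0$. To **attach** a connective to a polymap is to compose along its distinguished leg. Throughout, we fix a class $\mathcal W$ of connectives containing all identities, with either leg distinguished.

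**Definition 1.1.** A polycategory $\mathcal E$ over $\mathcal B$ is a **bifibration** if, for each $f\in\mathcal W$ and all $S_j$ over $A_j$, there are a chosen $P$ over $A$ and a chosen $u_P\in\mathcal E_f(P,S_1^\perp,\dots,S_n^\perp)$ such that composition with $u_P$ is a bijection
$$\mathcal E_h(\Gamma,P^\perp)\longrightarrow\mathcal E_{h\cdot f}(\Gamma,S_1^\perp,\dots,S_n^\perp)$$
for all $\Gamma$ and $h$. Morphisms of bifibrations preserve these choices.

The usual notion has all connectives in $\mathcal W$. Smaller classes give the unit-free case and the $(\mathcal P,\mathcal N)$-fibrations of [6].

### 1.2. Formulas and inference rules

Fix a polycategory $p:\mathcal D\to\mathcal B$ over $\mathcal B$. Formulas lie over signed objects of $\mathcal B$, and there are three kinds.

- Every signed object $X$ of $\mathcal D$ is an **atom** over $p(X)$.
- If $f\in\mathcal W$ is as above and each $S_j$ lies over $A_j$, then $\langle f\rangle(S_1,\dots,S_n)$ is a **positive** formula over $A$.
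- If each $T_j$ lies over $A_j^\perp$, then $[f](T_1,\dots,T_n)$ is a **negative** formula over $A^\perp$.

Duality extends to formulas by $\langle f\rangle(\vec S)^\perp=[f](\vec S^\perp)$.

A sequent $\vdash_h\Gamma$ consists of a polymap $h$ and a formula over each of its legs. It is **neutral** if none of these formulas is negative. There is an axiom $\vdash_h\Gamma$ for each $\delta\in\mathcal D_h(\Gamma)$, and there are three rules:
$$
\frac{\vdash_{k_1}\Gamma_1,S_1\quad\cdots\quad\vdash_{k_n}\Gamma_n,S_n}{\vdash_{f\cdot k_1\cdots k_n}\Gamma_1,\dots,\Gamma_n,\langle f\rangle(\vec S)}
\qquad
\frac{\vdash_{h\cdot f}\Gamma,\vec T}{\vdash_h\Gamma,[f](\vec T)}
\qquad
\frac{\vdash_{h'}\Gamma}{\vdash_h\Gamma}\;(h\le h').
$$
We denote the resulting derivations by $P(\alpha_1,\dots,\alpha_n)$, $N_h(\alpha)$ and $\alpha|_h$, where $P$ and $N$ are the occurrences being introduced. The first two rules are the **logical** rules.

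### 1.3. Permutation equivalence

**Definition 1.2.** Permutation equivalence $\sim$ is the congruence generated by the following equations, whenever both sides are derivations of the same sequent. In (E1)–(E3), the two formulas introduced are distinct occurrences in that sequent.

- **(E1)** $P(\dots,Q(\dots,\alpha,\dots),\dots)\sim Q(\dots,P(\dots,\alpha,\dots),\dots)$.
- **(E2)** $P(\dots,N_k(\alpha),\dots)\sim N_h(P(\dots,\alpha,\dots))$.
- **(E3)** $M_h(N_k(\alpha))\sim N_h(M_{k'}(\alpha))$.
- **(E4)** Restriction is functorial, agrees on axioms with restriction in $\mathcal D$, and satisfies
$$P(\dots,\alpha|_k,\dots)\sim P(\dots,\alpha,\dots)|_h,\qquad N_{h'}(\alpha)|_h\sim N_h(\alpha|_{h\cdot f}).$$

A **proof** is an equivalence class of derivations. We write $\mathrm{Pf}_h(\Gamma)$ for the set of proofs of $\vdash_h\Gamma$.

If $\Gamma$ consists of atoms, then $\mathrm{Pf}_h(\Gamma)=\mathcal D_h(\Gamma)$. Equations (E1) and (E3) can always be applied in either direction. Equation (E2) can always be applied from left to right, but the reverse direction requires finding $k$.

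**Lemma 1.3** (Inversion). *For $N=[f](\vec T)$, the negative rule is a bijection $\mathrm{Pf}_{h\cdot f}(\Gamma,\vec T)\to\mathrm{Pf}_h(\Gamma,N)$. Its inverse $\alpha\mapsto\alpha^N$ commutes with all other rules.*

*Proof.* Delete the rule that introduces $N$. In every sequent below it, replace $N$ by $\vec T$ and attach $f$ to the base polymap. An equation that involves the deleted rule becomes a trivial equality, and any other becomes an instance of the same equation. Clearly $N_h(\alpha)^N=\alpha$. Induction on $\alpha$ gives $N_h(\alpha^N)\sim\alpha$, using (E2)–(E4). ∎

### 1.4. Cut

**Lemma 1.4.** *There are operations $\mathrm{Pf}_h(\Gamma,S)\times\mathrm{Pf}_k(\Delta,S^\perp)\to\mathrm{Pf}_{h\cdot k}(\Gamma,\Delta)$, written $\alpha\cdot\beta=\beta\cdot\alpha$, with the following properties.*

- **(C1)** *If a rule $r$ does not introduce the cut formula, then $r(\dots,\alpha,\dots)\cdot\beta=r(\dots,\alpha\cdot\beta,\dots)$, where $\alpha$ is the premise containing the cut formula.*
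- **(C2)** *Axioms compose as in $\mathcal D$. For a cut on $P$ and $N=P^\perp$,*
$$P(\alpha_1,\dots,\alpha_n)\cdot N_k(\beta)=\alpha_1\cdot(\alpha_2\cdots(\alpha_n\cdot\beta)).$$

*Proof.* We use induction on the cut formula. Suppose first that it is $P=\langle f\rangle(\vec S)$, and let $\beta$ be a proof containing $N=P^\perp$. For a derivation $\alpha$, define $\alpha\cdot\beta$ by applying (C1) until the rule for $P$ is reached, and then (C2) with premise $\beta^N$.

Consider a use of a generating equation in $\alpha$. If it lies above the rule for $P$, the induction hypothesis applies. If it exchanges that rule with another, it becomes an equality by (C1) for the cuts on the $S_j$. Otherwise it becomes an instance of the same equation. So $\alpha\cdot\beta$ depends only on the class of $\alpha$, and (C1) holds for rules in $\alpha$.

To prove (C1) for a rule $r$ in $\beta$, use induction on $\alpha$. If $\alpha$ ends with the rule for $P$, then $r$ commutes with inversion and with the cuts on the $S_j$. If $\alpha$ ends with another rule $r'$, the two sides apply $r$ and $r'$ to the same premises in the two possible orders. They agree by (E1)–(E4).

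For a cut on an atom, first define $\delta\cdot\beta$ for an axiom $\delta$ by recursion on $\beta$, ending with composition in $\mathcal D$. This respects the equations in $\beta$, and by (E4) it commutes with restriction of $\delta$. Then extend to all $\alpha$ and verify (C1) as above. ∎

**Lemma 1.5.** *Cut is associative and has identities.*

*Proof.* We prove $(\alpha\cdot\beta)\cdot\gamma=\alpha\cdot(\beta\cdot\gamma)$, where $\beta$ takes part in both cuts, by induction on the total number of connectives in the three sequents. The induction hypothesis implies that any tree of proofs with fewer connectives has a well-defined composite.

Final restrictions can be removed by (C1). If one of the derivations ends by introducing a formula that is not cut, (C1) and the induction hypothesis apply. If all three are axioms, we use associativity in $\mathcal D$.

In the remaining case $\beta$ is not an axiom, so it ends by introducing a cut formula. Its neighbour across that cut, say $\alpha$, is not an axiom either, so it ends by introducing the dual formula. By (C1), $\beta\cdot\gamma$ ends with the same rule as $\beta$. Applying (C2) to both sides gives two ways of composing one tree with fewer connectives, and these agree.

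Identities on atoms are axioms. For $P=\langle f\rangle(\vec S)$ and $N=P^\perp$, put
$$u_P=P(1_{S_1},\dots,1_{S_n}),\qquad 1_P=N_1(u_P).$$
We prove the unit law by induction on the formula. By (C1), it suffices to treat an axiom, or a proof ending with the rule for the cut formula. Conditions (C1), (C2) and the induction hypothesis give
$$P(\vec\alpha)\cdot1_P=P(\vec\alpha),\qquad u_P\cdot N_h(\beta)=\beta.$$
The second equation and (C1) give $1_P\cdot N_h(\beta)=N_h(\beta)$. ∎

### 1.5. The free bifibration

Let $\mathrm{Bif}(p)$ have formulas as signed objects, proofs as polymaps, and cut as composition.

**Theorem 1.6.** *$\mathrm{Bif}(p)$ is the free bifibration on $p$.*

*Proof.* By the preceding lemmas it is a polycategory over $\mathcal B$. Composition with $u_P$ is inversion, so it is a bifibration by Lemma 1.3.

Let $\mathcal E$ be a bifibration with a functor $\mathcal D\to\mathcal E$ over $\mathcal B$. Interpret the positive rule by composition with $u_P$, and the negative rule by the inverse of the bijection in Definition 1.1. Equations (E1)–(E4), (C1) and (C2) hold in $\mathcal E$. Indeed, after composing with the relevant $u_P$, which is injective, they follow from associativity and the laws of restriction. The interpretation therefore preserves cut, identities and the chosen lifts. It is unique because the rules have these same descriptions in $\mathrm{Bif}(p)$. ∎

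### 1.6. Related work

Bifibrations of planar polycategories are due to Blanco and Zeilberger [3]; see also Merzouga [19]. Polycategories with restrictions are the locally ordered analogue of the local discrete fibrations of Licata, Shulman and Riley [17]. That paper and Shulman's [22] give sequent calculi for rich families of such structures. The construction above follows [6] and these works. Free adjoints for higher categories are constructed by Riva and Rovelli [21] and by Abellán [1].

## 2. The link condition

Applying several positive rules at once factors the base polymap along a tree. This section studies such factorizations without reference to formulas.

### 2.1. Factorizations of a polymap

**Definition 2.1.** A **shape** for a polymap $h$ consists of:

- a set of legs of $h$, the **foci**, each equipped with a connective in $\mathcal W$ having that leg as its distinguished leg;
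- a bipartite tree whose black vertices are the foci, with the edges at a focus indexed by the other legs of its connective;
- an assignment of each remaining leg of $h$ to a white vertex.

A **factorization** of $h$ with this shape labels each white vertex $w$ by a polymap $k_w$, whose legs are its assigned legs and its edges, so that $h\le\pi(\vec k)$. Here $\pi(\vec k)$ is the composite of the whole tree.

A shape with no foci is a single white vertex. The **branches** of a focus are the components left when it is removed from the tree. The factorizations of a given shape are ordered componentwise.

**Definition 2.2.** $\mathcal B$ **has tight factorizations** if, for every $h$ and every shape, each connected component of the poset of factorizations has a least element. These least elements are called **tight**. To **tighten** a factorization is to replace it by the least element of its component.

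In an unordered base every factorization is tight and satisfies $h=\pi(\vec k)$. *From now on we assume that $\mathcal B$ has tight factorizations.*

A tight factorization has a **face** for each subset $J$ of its foci. It is obtained by composing each focus outside $J$ with its adjacent white vertices, and then tightening. Composition is monotone, so a face of a face is a face.

### 2.2. The condition

Suppose that $a\in\mathcal W$ can be attached to a leg $i$ of $h$. Let $\vec k$ be a factorization of $h$ in which $i$ is not a focus. Attaching $a$ to the label that carries $i$ gives a factorization $\vec k\cdot a$ of $h\cdot a$. We call $\vec k$ a **lift** of $\vec k\cdot a$.

**Definition 2.3.** $\mathcal B$ satisfies the **link condition** if the following hold for all $h$, $i$ and $a$.

- **(K0)** If $\vec k$ is tight, then so is $\vec k\cdot a$.
- **(K1)** A tight factorization of $h\cdot a$ has at most one tight lift.
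- **(K2)** A tight factorization of $h\cdot a$ has a tight lift whenever each of its one-focus faces has one.

Under (K0), attaching $a$ commutes with taking faces. Think of tight factorizations as simplices, with the one-focus factorizations as vertices. The condition then says that attaching $a$ is an embedding onto a full subcomplex.

### 2.3. Unordered bases

In this subsection $\mathcal B$ is unordered and $\mathcal W$ contains all connectives of positive arity, together with any class of units.

In the following clauses, $a\in\mathcal W$, the connectives $b$ and $c$ have positive arity, and $a,b,c$ are attached at different legs.

- **(L1)** Let $u\in\mathcal W$ be a unit, and let $k_1,k_2$ be composable with two different legs of a polymap $g$ that has at least three legs. Suppose each of $k_1,k_2$ has a further leg $i$ to which $u$ can be attached. Then
$$g\cdot k_1\cdot(k_2\cdot u)\ne g\cdot(k_1\cdot u)\cdot k_2,$$
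where the surviving copy of $i$ counts as the same leg on both sides.

- **(L2)** If $k\cdot a=k'\cdot a$ and $k\cdot b=k'\cdot b$, then $k=k'$.

- **(L3)** Fix a family of legs, three of which accept $a,b,c$. Let $k_a,k_b,k_c$ have the legs that result from attaching $a,b,c$ respectively. If
$$k_a\cdot b=k_b\cdot a,\qquad k_a\cdot c=k_c\cdot a,\qquad k_b\cdot c=k_c\cdot b,$$
then there is a $k$ with $k\cdot a=k_a$, $k\cdot b=k_b$ and $k\cdot c=k_c$.

For a category, (L1) and (L3) are vacuous and (L2) is the FP condition.

We first extend (L2) and (L3) to any number of connectives. Let $b_1,\dots,b_m$ have positive arity, and put $M=\{1,\dots,m\}$. For $J\subseteq M$, write $k\cdot b_J$ for the result of attaching the $b_r$ with $r\in J$.

**Lemma 2.4.** *Assume (L2) and (L3), and suppose that $h\cdot a=\ell\cdot b_M$. There is at most one $k$ with $k\cdot a=\ell$ and $k\cdot b_M=h$. Such a $k$ exists if, for each $r\in M$, there is a $k_r$ with $k_r\cdot b_r=h$ and $k_r\cdot a=\ell\cdot b_{M\setminus\{r\}}$.*

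*Proof.* Uniqueness is by induction on $m$, and is trivial for $m=0$. If $k$ and $k'$ are solutions, the induction hypothesis gives $k\cdot b_m=k'\cdot b_m$. Then (L2) gives $k=k'$.

For existence, we construct for each $J\subseteq M$ a polymap $k_J$ with
$$k_J\cdot b_J=h,\qquad k_J\cdot a=\ell\cdot b_{M\setminus J}.$$
Take $k_\emptyset=h$. The singletons are given. If $J$ contains distinct $r$ and $s$, uniqueness shows that
$$k_{J\setminus\{r\}}\cdot b_s=k_{J\setminus\{r,s\}}=k_{J\setminus\{s\}}\cdot b_r.$$
So (L3), for the connectives $a,b_r,b_s$, applies to $\ell\cdot b_{M\setminus J}$, $k_{J\setminus\{r\}}$ and $k_{J\setminus\{s\}}$. It produces $k_J$. ∎

**Theorem 2.5.** *The link condition holds if and only if (L1), (L2) and (L3) hold.*

*Proof.* Assume the link condition. We can present a composite $k\cdot b$ as a one-focus factorization. Take one of the free legs of $b$ as the focus, with $b$ as its connective, and put identities at the other free legs of $b$. A failure of (L2) then gives two lifts of one factorization. So does a failure of (L1), with a third leg of $g$ as the focus.

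For (L3), put $h=k_b\cdot c=k_c\cdot b$. The equation $h\cdot a=k_a\cdot b\cdot c$ gives a factorization with two foci, whose one-focus faces have the lifts $k_c$ and $k_b$. It has a lift by (K2), and by (K1) the faces of that lift are the given ones. The label of its middle vertex is the required $k$.

Conversely, assume the three clauses. Condition (K0) is automatic. For a white vertex $w$ of a factorization, let $b_1,\dots,b_m$ be the composites of the subtrees attached to $w$. Each contains a focus, so it has positive arity. By Lemma 2.4, there is at most one lift that assigns $i$ to $w$.

Suppose two lifts assign $i$ to different vertices. Then $a$ is a unit, since otherwise the legs of $a$ determine the vertex. Take the face at a focus separating the two vertices. Its two lifts contradict (L1), with $g$ the composite of that focus and its other branches. This proves (K1).

For (K2), suppose that there is at least one focus and that all one-focus faces lift. Each focus then *selects* the branch that receives $i$ in its lift.

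Suppose that a focus $P$ selects a branch not containing another focus $Q$. That branch is a single white vertex of the $\{P,Q\}$-face, so the lift for $P$ also gives a lift of this face. Taking the $Q$-face and using (K1), we see that $Q$ selects the branch containing $P$. Hence any two selected branches intersect.

Pairwise intersecting subtrees of a tree have a common vertex $w$. This vertex is white, since no focus lies in its own branch. It is unique, since any two white vertices are separated by a focus. The legs of $a$ lie in every selected branch, so they are all assigned to $w$. The lifts for the foci adjacent to $w$ now supply the polymaps $k_r$ of Lemma 2.4, and that lemma gives a lift at $w$. ∎

### 2.4. Related work

Clauses (L2) and (L3) correspond to the two parts of Gromov's link condition [14], which excludes double edges and empty triangles. Related cube conditions occur in Garside theory [10], in asynchronous games [18], and in the study of concurrent programs by Goubault and Mimram [13]. Definition 2.2 asks for left multi-adjoints in the sense of Diers [11]. The greedy normal form of the next section is in the tradition of Cartier and Foata [4] and of the normal cube paths of Niblo and Reeves [20].

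## 3. Focused normal forms

We now pass from factorizations of polymaps to factorizations of proofs. The main step is Theorem 3.3, from which the normal form and the decision procedure both follow.

### 3.1. Factorizations of a proof

Fix a sequent $\vdash_h\Gamma$. Consider a factorization $\vec k$ of $h$ whose foci are positive formulas of $\Gamma$, each equipped with its own outermost connective. A white vertex $w$ then has a sequent $\vdash_{k_w}\Gamma_w$. It consists of the **old** formulas, which are the members of $\Gamma$ assigned to $w$, and the immediate subformulas of foci on its edges.

Label each $w$ by a proof $\alpha_w$ of this sequent. The **value** of the labelled factorization is obtained by applying the positive rules for the foci and restricting to $h$. By (E1), the order of these rules is irrelevant.

We tighten a labelled factorization by tightening $\vec k$ and restricting each $\alpha_w$. By (E4), this preserves the value. We take a face by applying the rules for the omitted foci and then tightening.

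For a proof $\alpha$, let $K(\alpha)$ be the set of tight labelled factorizations with value $\alpha$. Write $d\preceq d'$ when $d$ is a face of $d'$. If $K(\alpha)$ has a greatest element, then each of its elements is determined by its set of foci.

**Lemma 3.1** (Refinement). *Let $d\in K(\alpha)$ have labels $\alpha_w$. Choose elements $d_w\in K(\alpha_w)$ whose foci are old, substitute them into $d$, and tighten. This defines a monotone surjection from such families $(d_w)$ onto the elements of $K(\alpha)$ above $d$.*

*Proof.* The substitution has value $\alpha$. Applying the rules for its additional foci gives labels that restrict to the $\alpha_w$. Since $d$ is tight, it is the corresponding face. Substitution commutes with faces up to tightening, which gives monotonicity.

Given $d'\succeq d$, group the vertices of $d'$ according to the white vertex $w$ of $d$ into which they are composed. Each group is a labelled factorization of $k_w$ with value $\alpha_w$. Let $d_w$ be its tightening. Substituting the $d_w$ gives a componentwise restriction of $d'$, which equals $d'$ because $d'$ is tight. ∎

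### 3.2. Greatest factorizations

**Lemma 3.2.** *If $\Gamma$ is neutral and contains a positive formula, then the elements of $K(\alpha)$ with at least one focus form a connected poset.*

*Proof.* Every derivation of $\alpha$ ends with a positive rule, possibly followed by restrictions. After tightening, it determines a one-focus element of $K(\alpha)$. Every one-focus element arises in this way.

Suppose two derivations differ by one generating equation. An equation above the last logical rule does not change the element, and neither does (E4). Equations (E2) and (E3) cannot involve the last logical rule, because $\Gamma$ is neutral. If (E1) involves it, the two derivations determine the one-focus faces of an element with two foci. Any two derivations of $\alpha$ are related by a sequence of such steps. ∎

**Theorem 3.3.** *If $\mathcal B$ satisfies the link condition, then every $K(\alpha)$ has a greatest element.*

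*Proof.* We use induction on the number of connectives in $\Gamma$. If there are none, $K(\alpha)$ has one element.

Suppose that $\Gamma$ contains a negative formula $N=[a](\vec T)$. Inverting $N$ in the label that contains it gives a map
$$K(\alpha)\longrightarrow K(\alpha^N).$$
By (K0) and Lemma 1.3, this map is well defined and commutes with faces.

The preimages of $d\in K(\alpha^N)$ correspond exactly to the tight lifts of its underlying factorization. Indeed, given such a lift, apply the rule for $N$ to the appropriate label of $d$. The value of the result has inversion $\alpha^N$, so it is $\alpha$. By (K1) the map is therefore injective. By (K2), its image consists of the elements whose one-focus faces all lift.

Let $t$ be the greatest element of $K(\alpha^N)$, and let $I$ be the set of its foci whose one-focus faces lift. The $I$-face of $t$ has a preimage $t'$. Any element of $K(\alpha)$ has a set of foci $J\subseteq I$ and maps to the $J$-face of $t$. So does the $J$-face of $t'$. By injectivity the two are equal, and hence $t'$ is greatest.

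Now suppose that $\Gamma$ is neutral. Let $e\in K(\alpha)$ have one focus, with labels $\alpha_w$. By induction, each $K(\alpha_w)$ has a greatest element. Its face on the old foci is greatest among the elements having only old foci. By Lemma 3.1, there is a greatest element $m(e)$ above $e$.

Any $d$ with at least one focus lies above some such $e$, and then $m(e)$ is also the greatest element above $d$. Call it $m(d)$. If $d\preceq d'$, then $m(d)=m(d')$. By Lemma 3.2 the function $m$ is constant, and its value is the greatest element of $K(\alpha)$. ∎

### 3.3. Maximal multifocusing

Inverting negative formulas until none remains turns $\vdash_h\Gamma$ into a neutral sequent $\vdash_{h^\circ}\Gamma^\circ$. By Lemma 1.3 this gives a bijection $\alpha\mapsto\alpha^\circ$ on proofs, independent of the order of inversion.

**Definition 3.4.** A **multifocused derivation** of $\vdash_h\Gamma$ is defined inductively. It is one of the following:

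- an axiom for $\vdash_{h^\circ}\Gamma^\circ$;
- a tight factorization of $h^\circ$ on a nonempty set of positive formulas of $\Gamma^\circ$, called a **phase**, together with a multifocused derivation at each white vertex.

Let $w$ be a white vertex of a phase, and let $d'$ be the first phase of the derivation at $w$. A focus $Q$ of $d'$ is **late** if it is an old formula of $\Gamma_w$ and the $Q$-face of $d'$ lifts to a tight factorization of $k_w$. Here lifting is along all the connectives attached in passing from $k_w$ to $k_w^\circ$.

The derivation is **maximal** if it has no late focus.

This definition involves no quotient. Lateness depends only on the shapes and base polymaps of two consecutive phases.

If $\mathcal W$ is closed under composition, adjacent connectives of the same polarity can be merged up to isomorphism, since universal polymaps compose. On the resulting alternating formulas, our phases are those of focusing [2]. For an unordered category, lateness is then the diagonal-filler test of [6].

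**Lemma 3.5.** *Every proof has a maximal multifocused derivation. If its sequent is neutral and not atomic, any prescribed element of $K(\alpha)$ is a face of the first phase of some such derivation.*

*Proof.* The number of foci is bounded, so every element of $K(\alpha^\circ)$ lies below a maximal element. Choose one as the first phase, and proceed in the same way at each white vertex.

Suppose that a focus $Q$ following a phase $d$ were late at $w$. Applying the negative rules to the labels of its face would give an element of $K(\alpha_w)$ with the old focus $Q$. By Lemma 3.1, $d$ would not be maximal. ∎

This lemma does not use the link condition. Uniqueness does.

**Proposition 3.6.** *Under the link condition, every proof has exactly one maximal multifocused derivation.*

*Proof.* We show by induction that the first phase $d$ of a maximal derivation of $\alpha$ is the greatest element of $K(\alpha^\circ)$.

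If it is not, then by Theorem 3.3 some element lies strictly above it. By Lemma 3.1, some $K(\alpha_w)$ has an element with a single old focus $Q$. By (K0), inversion sends this element into $K(\alpha_w^\circ)$. There it is a face of the next phase, by the induction hypothesis. So $Q$ is late, a contradiction.

Thus $\alpha$ determines the first phase and the proofs at its white vertices. Induction determines the rest, down to the axioms. ∎

### 3.4. Necessity of the link condition

**Proposition 3.7.** *Suppose that maximal multifocused derivations are unique for every $\mathcal D$ over $\mathcal B$. Then $\mathcal B$ satisfies the link condition.*

*Proof.* By Lemma 3.5, $K(\beta)$ has a greatest element for every proof $\beta$ of a neutral sequent.

The same holds for a proof $\alpha$ of a sequent with exactly one negative formula $N$. To see this, apply the positive rule for $\langle1\rangle(N)$, obtaining a proof $\beta$ of a neutral sequent. Adding an identity as a black leaf changes neither labels nor composites. It therefore identifies $K(\alpha)$ with the elements of $K(\beta)$ having $\langle1\rangle(N)$ among their foci, and these include the greatest element. In all these posets, then, an element is determined by its foci.

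We now construct test sequents. Fix $h$, $a$, and a shape for $h\cdot a$ with at least one focus and with no focus among the legs of $a$. These are the only shapes on which (K0)–(K2) can fail.

Choose a fresh atom for each edge and each non-focus leg. Place the formula $\langle f\rangle(\text{atoms})$ at each focus, and $N=[a](\text{atoms})$ at the leg $i$ of $h$. The sequents $\Gamma_w$ of the shape consist of pairwise distinct atoms.

For each $w$, choose a presheaf of sets $M_w$ on the poset of base polymaps of the type of $w$. There is a polycategory $\mathcal D$ over $\mathcal B$ whose polymaps are the elements of the $M_w$, with legs $\Gamma_w$, together with the restrictions of identities. No atom occurs with both signs in the $\Gamma_w$. So every composition involves a restricted identity, and is defined by restriction.

*(K0).* Suppose that $\vec k$ is tight but $\vec m=\vec k\cdot a$ is not. The tightening $\vec\ell$ of $\vec m$ has $\ell_v<m_v$ for some $v$. Let $M_w$ be a singleton over each polymap below or equal to $m_w$ and empty elsewhere, except that $M_v$ has two elements over $m_v$.

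These two elements give two distinct labellings of $\vec k$, where the rule for $N$ is applied at the vertex carrying $i$. After inversion and tightening to $\vec\ell$, the labellings coincide. By Lemma 1.3 they therefore have the same value. They also have the same foci, which is a contradiction.

For the other two conditions, let each $M_w$ be the terminal presheaf. Let $\vec\ell$ be a tight factorization of $h\cdot a$, and let $d$ be its labelling by axioms. Let $\alpha$ be the proof over $h$ such that $\alpha^N$ is the value of $d$.

*(K1).* Two tight lifts of $\vec\ell$ give elements of $K(\alpha)$ with the same foci. They are therefore equal.

*(K2).* If every one-focus face of $\vec\ell$ lifts, every focus of $d$ is a focus of some element of $K(\alpha)$. So the greatest element of $K(\alpha)$ has all these foci. By (K0), its inversion belongs to $K(\alpha^N)$. It has the same foci as $d$, so it equals $d$. Hence $\vec\ell$ has a tight lift. ∎

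Together, Propositions 3.6 and 3.7 give the main result.

**Theorem 3.8.** *For an ordered symmetric polycategory $\mathcal B$ with tight factorizations, the following are equivalent.*

1. *$\mathcal B$ satisfies the link condition.*
2. *For every $p:\mathcal D\to\mathcal B$, every arrow of $\mathrm{Bif}(p)$ has exactly one maximal multifocused derivation.*

In particular, for unordered categories with all connectives, the FP hypothesis of [6] is necessary for uniqueness as well as sufficient.

### 3.5. Decidability and enumeration

By a **basic operation** we mean one of the following:

- composing or comparing two polymaps of $\mathcal B$;
- tightening a one-focus factorization;
- finding the tight lift of a tight one-focus factorization, or reporting that there is none;
- restricting or comparing polymaps of $\mathcal D$.

For an unordered base, finding a lift amounts to finding a diagonal filler.

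**Theorem 3.9.** *Under the link condition, equivalence of two derivations is decided with polynomially many basic operations and polynomial additional time.*

*Proof.* We first describe a procedure that takes a derivation of $\alpha$ and a positive formula $P$ of its sequent. It returns the element of $K(\alpha)$ with sole focus $P$, labelled by derivations, or reports that there is none.

Using (E4), arrange that the derivation ends either with a negative rule or with a tight one-focus factorization. There are three cases.

- If it ends with a factorization at $P$, return that factorization.
- Suppose it ends with a factorization at $Q\ne P$, with $P$ in the label $\alpha_w$. By Theorem 3.3 and Lemma 3.1, $P$ is a focus in $K(\alpha)$ exactly when it is one in $K(\alpha_w)$. Recurse on $\alpha_w$. On success, substitute the result and take the $P$-face.
- If it ends with a negative rule, recurse on the premise and seek a tight lift of the result. This is correct by the first case in the proof of Theorem 3.3.

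The recursion follows a single branch. The labels it returns contain, in total, one logical rule fewer than the input.

To compare two derivations, invert all negative formulas in both. If the sequent is now atomic, compare the axioms. Otherwise, take the tight one-focus factorization that ends the first derivation, at $P$ say, and run the procedure on the second. By Theorem 3.3, the derivations are equivalent exactly when the procedure succeeds with the same shape and base polymaps and the corresponding labels are equivalent. Test the labels recursively. Each occurrence of a connective is processed once, which gives the bound. ∎

**Corollary 3.10.** *Assume the link condition. Suppose that each $\mathcal D_h(\Gamma)$ is finite, and that each polymap has finitely many tight factorizations of any given shape. Then each $\mathrm{Pf}_h(\Gamma)$ is finite, and Definition 3.4 enumerates it without repetition. For a neutral sequent that is not atomic,*
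$$|\mathrm{Pf}_h(\Gamma)|=\sum_{\vec k}(-1)^{|I(\vec k)|+1}\prod_w|\mathrm{Pf}_{k_w}(\Gamma_w)|,$$
*where $\vec k$ ranges over the tight factorizations of $h$ on a nonempty set $I(\vec k)$ of positive formulas.*

*Proof.* The first assertions follow from Proposition 3.6 by induction on the sequent. In the sum, a proof is counted once for each nonempty subset of the foci of its greatest factorization. The signs of these subsets add up to $1$. ∎

## 4. Lower bounds

We show that each of (L1), (L2) and (L3) is needed for efficient decidability. All bases in this section are unordered, and $\mathcal W$ contains all connectives. Where convenient we use two-sided sequents, writing $f^+$ for pushforward and $f^-$ for pullback along a unary arrow. Pushforwards on the right and pullbacks on the left are positive, and the other two occurrences are negative.

### 4.1. Without the first clause

The terminal polycategory satisfies (L2) and (L3), but not (L1). On formulas built from tensor, par and their units, our calculus is one-sided multiplicative linear logic with its usual rule permutations. Heijltjes and Houston [15] proved that equivalence of such derivations is PSPACE-complete, even without atoms.

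### 4.2. Without the second clause

We use a theorem of Wrochna [23, Theorem 3]. There is a finite directed graph $H$ for which the following problem is PSPACE-complete: given two walks of equal length, can one be turned into the other by changing one vertex at a time, keeping a walk throughout?

We may require the endpoints to stay fixed. To arrange this, add a new source with edges to all old vertices and a new sink with edges from them, and extend each walk at both ends.

**Theorem 4.1.** *There is a finite category $\mathcal C$ with five objects for which equivalence of derivations in $\mathrm{Bif}(\mathrm{id}_{\mathcal C})$ is PSPACE-complete.*

*Proof.* The derivations of a given sequent have polynomial size, so membership in PSPACE follows from Savitch's theorem.

Call a quadruple $\tau=(v,x,x',v')$ of vertices a *tile* if both $vxv'$ and $vx'v'$ are walks. The category $\mathcal C$ has objects $A_0,A_1,A_2,B_0,B_1$ and arrows
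$$d:A_0\to A_1,\qquad e:A_2\to A_1,\qquad s,t:B_0\to B_1.$$
Its other non-identity arrows go from the $A$'s to the $B$'s, as follows.

| | to $B_0$ | to $B_1$ |
|---|---|---|
| from $A_0$ | vertices of $H$ | one arrow |
| from $A_1$ | tiles | edges of $H$ |
| from $A_2$ | vertices of $H$ | one arrow |

In diagrammatic order, composition is given by
$$d\tau=v,\qquad e\tau=v',\qquad \tau s=(v,x),\qquad \tau t=(x',v').$$
The remaining composites are forced. Associativity holds because composites of three non-identity arrows lie in singleton hom-sets.

Consider the sequent
$$e^-d^+A_0\ \vdash\ (t^+s^-)^mB_1$$
over the unique arrow $A_2\to B_1$. Read from its axiom, a derivation is a monotone path in a grid with rows $0,1,2$ and columns $0,\dots,2m$. Row $j$ lies over $A_j$, even columns lie over $B_1$, and odd columns lie over $B_0$. The points of the path carry compatible arrows of $\mathcal C$.

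The path meets row $1$ in an interval of columns. Call the derivation *short* if this interval is a single column. For each column $z$ of the interval, a derivation $\delta$ has a short form $\delta_z$. To obtain it, move the row-$1$ labels before $z$ into row $0$ by precomposing with $d$, and those after $z$ into row $2$ by precomposing with $e$. This uses only permutations that are always available, so $\delta_z\sim\delta$.

Form a graph on the short derivations by joining $\delta_z$ to $\delta_{z+1}$ whenever both are defined. All short forms of one derivation lie in one component. A permutation moves one end of the interval by one column, and the two derivations it relates share a short form. Hence two short derivations are equivalent exactly when they are connected in this graph.

A short derivation at column $2j$ consists of $j$ vertices, an edge, and $m-j$ further vertices. This is a word of length $m+2$ with a marker on two adjacent positions. A short derivation at an odd column carries a tile and has exactly two neighbours. Underlining the marked positions, these are
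$$\cdots\underline{v\,x}\,v'\cdots\qquad\text{and}\qquad\cdots v\,\underline{x'\,v'}\cdots.$$
Starting from a walk, the marker can therefore move freely, and each move may change one interior vertex so that the word remains a walk. Two walks give equivalent derivations exactly when they are related as in Wrochna's problem. ∎

The left formula in this reduction is fixed and has only two connectives. Also, these derivations are cells of the zigzag double category of [6], which correspond by companions to 2-cells of the free adjoint construction $\Pi_2(\mathcal C)$ of [7]. So the lower bound holds for that construction as well.

### 4.3. Without the third clause

Let $\mathcal S$ be the multicategory whose objects are the finite subsets of $\mathbb N$. For $n\ge1$, it has one arrow $A_1,\dots,A_n\to B$ if $A_1\cap\dots\cap A_n\subseteq B$, and none otherwise. It has no units and no distinct parallel arrows, so it satisfies (L1) and (L2).

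We use a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou [12]. It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are joined by a path of satisfying assignments that changes one variable at a time.

**Theorem 4.2.** *Equivalence of derivations in $\mathrm{Bif}(\mathrm{id}_{\mathcal S})$ is PSPACE-complete.*

*Proof.* Membership follows as before. Let $\varphi$ have $n$ variables, and number its clauses by a set $U$. For $\epsilon\in\{0,1\}$, let $F_j^\epsilon$ be the set of clauses containing no literal made true by $x_j=\epsilon$. Put $F_j^*=F_j^0\cup F_j^1$.

For a word $w\in\{0,*,1\}^n$, distributivity shows that $\bigcap_jF_j^{w_j}$ is empty exactly when every Boolean completion of $w$ satisfies $\varphi$. Call such a word *good*.

Using the inclusions $a_j:F_j^0\to F_j^*$, $b_j:F_j^1\to F_j^*$ and $c:\emptyset\to U$, form the sequent
$$a_1^-b_1^+F_1^1,\ \dots,\ a_n^-b_n^+F_n^1\ \vdash\ c^+c^-U.$$
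Read from its conclusion, a derivation interleaves $n+1$ threads of two steps each. The $j$th left thread passes through the states $0,*,1$. The right thread passes through $U,\emptyset,U$. The only constraint is that the word of left states be good while the right thread is at $\emptyset$. A permutation exchanges two adjacent steps of different threads, provided the constraint still holds.

In any derivation, the completions of the words visited at $\emptyset$ form a connected set of satisfying assignments. A permutation changes just one intermediate state. If that state is the only one at $\emptyset$, both adjacent steps belong to the right thread, and they cannot be exchanged. So some state at $\emptyset$ survives, and the connected component of these assignments is an invariant of the proof.

For a satisfying assignment $v$, let $\alpha_v$ first run the threads with $v_j=1$, then the right thread, and then the others. The order within the first and last groups is irrelevant up to permutation. The invariant of $\alpha_v$ is the component of $v$.

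If satisfying assignments $v$ and $v'$ differ only at $j$, the word with $*$ at $j$ is good. Thread $j$ can then be permuted past the right thread, so $\alpha_v\sim\alpha_{v'}$. Thus $\alpha_v\sim\alpha_{v'}$ holds exactly when $v$ and $v'$ are connected. ∎

## 5. Examples

We verify the link condition first for some unordered bases and then for two ordered ones. In the unordered examples, attaching a connective of positive arity is injective. This gives (L2). It also reduces (L3) to finding some $k$ with $k\cdot b\cdot c=h$, where $h=k_b\cdot c=k_c\cdot b$, because the three required equations then follow by cancellation.

### 5.1. Commutative, cyclic and free bases

For the terminal polycategory without unit connectives, all three clauses are immediate. We recover the multiplicative, unit-free case of [5].

Next, let polymaps be cyclic orders on their legs, composed by splicing, and again exclude unit connectives. In (L3), the free legs of $b$ and of $c$ are disjoint intervals of $h$, and collapsing both intervals gives $k$. The connectives of this base include those of cyclic linear logic. Restricting to polymaps with exactly one output gives those of the Lambek calculus, by the same argument.

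Finally, let $\mathcal B$ be freely generated by a signature, and allow all connectives, including units. Polymaps are trees of generators, and the position of a subtree is determined by any one of its free legs. This gives cancellation.

In (L3), the copies of $b$ and $c$ in $h$ are disjoint, because they are disjoint in $h\cdot a=k_a\cdot b\cdot c$. Removing them gives $k$. In (L1), the third leg of $g$ determines the position of $g$, so the leg $i$ cannot lie in two different branches. Thus the link condition holds over every free polycategory.

### 5.2. An ordered category that is not FP

Let $\Delta_\bot$ be the category of nonempty finite ordinals and monotone maps preserving the least element. It is not FP. Indeed, a non-identity split idempotent and the identity agree after precomposition with the section, and also after postcomposition with the retraction.

Now order its maps pointwise. The set of $k$ with $h\le c\circ k\circ b$ is either empty or has the least element
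$$k(y)=\max\{\bar h(x):b(x)\le y\},\qquad \bar h(x)=\min\{z:h(x)\le c(z)\}.$$
The maximum is over a nonempty set because $b(0)=0$. Taking $b$ or $c$ to be an identity covers the one-focus shapes, so factorizations can be made tight.

When $b$ is an identity, the formula commutes with precomposition. When $c$ is an identity, it commutes with postcomposition. This gives (K0). Each shape has at most one tight factorization, which gives (K1). A factorization whose one-focus faces lift has at most one focus, which gives (K2).

So $\Delta_\bot$ satisfies the link condition as an ordered category, although its underlying category does not. This confirms that 2-cells can relax FP while retaining canonicity, as suggested in [6].

### 5.3. Partially ordered contexts

Let $\mathcal O$ be the one-object multicategory whose arrows are the partial orders on a nonempty set of inputs. Composition is lexicographic substitution, and arrows are ordered by inclusion of relations. The two-element antichain gives a commutative tensor, and the two-element chain gives a noncommutative one. Restriction is the non-invertible *entropy* rule relating them. This is a variant of de Groote's partially commutative logic [9], with arbitrary posets as contexts.

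A shape that admits labels is a rooted tree. Each input of a vertex $v$ determines the nonempty block of inputs of $h$ above it. Let $r_v$ relate two distinct blocks when some element of the first precedes some element of the second in $h$.

A labelling is a factorization exactly when the order at each vertex $v$ contains $r_v$. So one exists exactly when $r_v$ is acyclic at each white vertex and is contained in the given connective at each black vertex. In that case the least factorization labels white vertices by the transitive closures of the $r_v$.

Attaching $a$ at a white vertex $w$ replaces $r_w$ by its substitution with $a$, and leaves the other $r_v$ unchanged. Substitution with a nonempty poset preserves and reflects acyclicity, and commutes with transitive closure of acyclic relations. This proves (K0).

It also shows that a tight factorization of $h\cdot a$ lifts exactly when all the free legs of $a$ are assigned to one white vertex, and that the lift is then unique. This gives (K1). If all one-focus faces lift, none of these legs is a focus and no focus separates them, which gives (K2).

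The basic operations in $\mathcal O$ are polynomial-time graph computations. So, over any set of atoms, this logic has canonical proofs and a polynomial-time word problem.

## 6. Conclusion and future directions

Uniqueness of maximally multifocused proofs is governed by the effect of attaching one connective to one polymap. For categories this is the FP condition. Polycategories add two further obstructions, mobile units and missing joint fillers, and each of the three obstructions can make the word problem PSPACE-hard.

Our criterion is exact for this normal form, but it does not classify the bases with a tractable word problem. For instance, the terminal multicategory fails (L1), yet equivalence of intuitionistic multiplicative proofs with units is known to be easy. It would be interesting to know whether finite bases admit a complexity dichotomy.

We have also left out additive connectives, contraction and weakening, and 2-cells that do not form a partial order. Lemma 3.2 and the neutral case of Theorem 3.3 make no direct use of the link condition. In such extensions, the main task should therefore be to find the right replacement for Definition 2.3.

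## References

1. F. Abellán. Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction. arXiv:2609.17282, 2026.
2. J.-M. Andreoli. Logic programming with focusing proofs in linear logic. *J. Logic Comput.* 2, 1992.
3. N. Blanco and N. Zeilberger. Bifibrations of polycategories and classical linear logic. *Electron. Notes Theor. Comput. Sci.* 352, 2020.
4. P. Cartier and D. Foata. *Problèmes combinatoires de commutation et réarrangements*. Lecture Notes in Mathematics 85, 1969.
5. K. Chaudhuri, D. Miller and A. Saurin. Canonical sequent proofs via multi-focusing. *IFIP TCS*, 2008.
6. B. Clarke, G. Scherer and N. Zeilberger. The free bifibration on a functor. arXiv:2511.07314, 2025.
7. R. Dawson, R. Paré and D. Pronk. Adjoining adjoints. *Adv. Math.* 178, 2003.
8. R. Dawson, R. Paré and D. Pronk. Undecidability of the free adjoint construction. *Appl. Categ. Structures* 11, 2003.
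9. Ph. de Groote. Partially commutative linear logic: sequent calculus and phase semantics. *Third Roma Workshop*, 1996.
10. P. Dehornoy, with F. Digne, E. Godelle, D. Krammer and J. Michel. *Foundations of Garside Theory*. EMS, 2015.
11. Y. Diers. Familles universelles de morphismes. *Ann. Soc. Sci. Bruxelles* 93, 1979.
12. P. Gopalan, P. Kolaitis, E. Maneva and C. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38, 2009.
13. É. Goubault and S. Mimram. Directed homotopy in non-positively curved spaces. *Log. Methods Comput. Sci.* 16(3), 2020.
14. M. Gromov. Hyperbolic groups. In *Essays in Group Theory*, Springer, 1987.
15. W. Heijltjes and R. Houston. Proof equivalence in MLL is PSPACE-complete. *Log. Methods Comput. Sci.* 12(1), 2016.
16. P. Johnstone. A note on discrete Conduché fibrations. *Theory Appl. Categ.* 5, 1999.
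17. D. Licata, M. Shulman and M. Riley. A fibrational framework for substructural and modal logics. *FSCD*, 2017.
18. P.-A. Melliès and S. Mimram. Asynchronous games: innocence without alternation. *CONCUR*, 2007.
19. O. Merzouga. A fibrational framework for multi-conclusion logics. arXiv:2610.36552, 2026.
20. G. Niblo and L. Reeves. The geometry of cube complexes and the complexity of their fundamental groups. *Topology* 37, 1998.
21. L. Riva and M. Rovelli. Zigzags and free adjunctions. arXiv:2510.05371, 2025.
22. M. Shulman. LNL polycategories and doctrines of linear logic. *Log. Methods Comput. Sci.* 19(2), 2023.
23. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.* 93, 2018. arXiv:1405.0847.
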